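\documentclass[11pt]{article}

\usepackage[a4paper,left=20mm,top=20mm,right=20mm,bottom=25mm]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[mathcal]{euscript}
\usepackage{mathptmx}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\lca}{lca}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords: }} #1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Reconstructing Gene Trees From Reciprocal Best Matches\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two genes from different species are reciprocal best matches if each of them is a closest relative of the other within its own species. The vertex-colored graphs that arise in this way from gene trees are the reciprocal best match graphs. Whether they can be recognized in polynomial time has been open since their introduction in 2019, already for four species. We show that the answer is affirmative for any number of species. For $n$ genes from $\ell$ species, recognition and the construction of an explaining tree take $\OO(n^3\ell^2)$ time. The constructed tree has the smallest possible maximum out-degree, and hence is binary whenever a binary explanation exists. The main step is to show that, at a root with as few children as possible, a single correctly placed edge determines all other edges between the subtrees through a chain of informative triples. We also show that reciprocal best match graphs are not characterized by their subgraphs on any bounded number of species.
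\end{abstract}

\bigskip
\noindent
\keywords{Reciprocal Best Match Graph; Orthology; Phylogenetic Tree; Informative Triples; Partition Refinement; Recognition Algorithm}

\sloppy

\section{Introduction}

A gene family evolves along a rooted tree whose leaves are the genes found in present-day genomes. This \emph{gene tree} cannot be observed, but it leaves traces in binary relations between the genes. Each such relation poses an inverse problem: one has to decide whether a given relation stems from a tree and, if so, to find one. For orthology \cite{Fitch:70}, the relations that stem from trees are the cographs \cite{Hellmuth:13}. For Fitch's xenology relation, the problem was solved by Gei{\ss} et al.\ \cite{Geiss:18}. They considered a tree that cannot be simplified any further and showed that each of its inner edges is witnessed by a pattern on three genes, an \emph{informative triple}. These triples identify the tree.

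The relation that is closest to the practice of comparative genomics is that of \emph{reciprocal best matches}. A gene $y$ is a best match of a gene $x$ from another species if no gene in the species of $y$ is more closely related to $x$. Pairs of genes that are best matches of each other are approximated by bidirectional best hits in sequence comparisons \cite{Tatusov:97,Overbeek:99}, the starting point of many methods for orthology detection. In the absence of horizontal transfer, all pairs of orthologs are reciprocal best matches \cite{Geiss:20b}. With genes as vertices and species as colors, best matches define the directed \emph{best match graph} (BMG), and its symmetric part is the \emph{reciprocal best match graph} (RBMG).

The directed case is well understood. Informative triples yield a polynomial-time recognition algorithm and a unique least-resolved tree for every BMG \cite{Geiss:19,Schaller:21a,Schaller:21b}, and they also identify the BMGs of binary trees \cite{Schaller:21c}. Much less is known about RBMGs. Gei{\ss}, Stadler and Hellmuth \cite{Geiss:20a} reduced their recognition to the connected case and gave polynomial-time algorithms for graphs with at most three colors and for cographs. They also described general RBMGs in terms of sets of trees for the three-colored subgraphs, but left open whether RBMGs can be recognized in polynomial time. The question was raised again in \cite{Hellmuth:20}, where RBMG editing was shown to be NP-hard. Very recently, Ebert, Stadler and Hellmuth \cite{Ebert:26} solved the corresponding problem for phylogenetic networks, and noted that a complete characterization for trees is still missing.

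The difficulty is that a missing edge $xy$ only states a disjunction: $x$ has a closer relative in the species of $y$, or $y$ has one in the species of $x$. As a consequence, least-resolved trees are not unique \cite{Geiss:20a}, and the trees explaining an RBMG need not have any triple in common. Two questions therefore arise: (1) Is the existence of an explaining tree still decided by small subgraphs, as it is for xenology? (2) If not, can such a tree be found efficiently nevertheless?

We answer the first question in the negative. For every $\ell\ge4$ there is a graph with $\ell$ colors that is not an RBMG but turns into one when any color is deleted (Theorem~\ref{thm:nonlocal}). Our main result answers the second question in the affirmative. RBMGs with $n$ vertices and $\ell$ colors can be recognized in $\OO(n^3\ell^2)$ time, and an explaining tree of smallest maximum out-degree can be constructed within the same bound (Theorem~\ref{thm:main}).

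The proof has a parallel in the idea of \cite{Geiss:18} that, in an extremal tree, every remaining feature has a witness on three leaves. We minimize the number of children of the root, and we use triples that become informative only once some edges are known to pass through the root. A single suitable edge starts a chain of such deductions, and minimality guarantees that the chain reaches every edge through the root. The deductions are organized by partition refinement, a technique borrowed from modular decomposition \cite{Ehrenfeucht:94}, and they resemble Gallai's forcing of edge orientations \cite{Gallai:67}. A restricted form of heredity, due to \cite{Geiss:20a,Hellmuth:20}, then allows us to proceed into the subtrees without backtracking.

\section{Preliminaries: Colored Graphs, Trees and Best Matches}

Graphs are finite, simple, undirected and non-empty. Every graph $G=(L,E)$ comes with a surjective coloring $\sigma\colon L\to S$, which is passed on to its induced subgraphs $G[A]$, $A\subseteq L$. We assume throughout that $\sigma$ is proper, i.e., that adjacent vertices have distinct colors, and we write $n=|L|$ and $\ell=|S|$. The set of vertices of color $r$ is $L[r]$, and $N_r(x)$ is the set of neighbors of $x$ in $L[r]$. For $\emptyset\neq Q\subseteq S$, the graph $G_Q$ is induced by all vertices with a color in $Q$. We abbreviate $G_{\{r,s\}}$ and $G_{\{r,s,t\}}$ by $G_{rs}$ and $G_{rst}$.

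Connected components are identified with their vertex sets. A component of a graph is \emph{full} if it contains all colors of that graph. For distinct colors $r$ and $s$, an \emph{$rs$-edge} is an edge of $G_{rs}$, and an \emph{$rs$-block} is a component of $G_{rs}$ that contains an edge.

Trees are rooted, and every inner vertex has at least two children. A single leaf also counts as a tree. The \emph{out-degree} of a vertex is its number of children, and a tree is \emph{binary} if no out-degree exceeds two. We write $L(p)$ for the set of leaves below the vertex $p$, and $\lca(x,y)$ for the last common ancestor of $x$ and $y$. A tree \emph{displays} the triple $xy|z$ if $\lca(x,y)$ lies strictly below $\lca(x,z)$. The \emph{restriction} $T|A$ to a non-empty set $A$ of leaves consists of the paths between these leaves, with vertices of out-degree one suppressed. Restriction does not increase the maximum out-degree. To \emph{join} two or more trees means to make their roots the children of a new root.

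\begin{definition}[\cite{Geiss:19,Geiss:20a}]
Let $T$ be a tree with leaf set $L$. A leaf $y$ is a \emph{best match} of a leaf $x$ if $\sigma(x)\ne\sigma(y)$ and there is no $y'\in L[\sigma(y)]$ for which $\lca(x,y')$ lies strictly below $\lca(x,y)$. The tree $T$ \emph{explains} $G$ if the edges of $G$ are exactly the pairs of leaves that are best matches of each other. A graph that is explained by some tree is an \emph{RBMG}.
\end{definition}

We allow $\ell=1$, in which case every tree explains the edgeless graph. For distinct leaves $x$ and $y$, let $p_x$ and $p_y$ be the children of $\lca(x,y)$ with $x\in L(p_x)$ and $y\in L(p_y)$. By definition, $T$ explains $G$ if and only if, for all such pairs,
\begin{equation}\label{eq:rule}
 xy\in E \iff \sigma(y)\notin\sigma(L(p_x)) \text{ and } \sigma(x)\notin\sigma(L(p_y)).
\end{equation}
In this case, the subtree rooted at a vertex $p$ explains $G[L(p)]$.

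\section{The Reciprocal Best Match Relation}

An induced subgraph of an RBMG need not be an RBMG. The class is closed, however, under the deletion of colors and under passing to components. The next two lemmas are known from \cite{Geiss:20a,Hellmuth:20}. We include short proofs.

\begin{lemma}\label{lem:her}
Suppose that $T$ explains $G$.
\begin{enumerate}
\item[(a)] Each graph $G_Q$ is explained by the restriction of $T$ to its vertex set.
\item[(b)] $G$ has a full component, and it has an $rs$-edge for any two distinct colors $r,s\in S$.
\item[(c)] For each component $C$ of $G$, the tree $T|C$ explains $G[C]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Whether $x$ and $y$ are reciprocal best matches depends only on the leaves of colors $\sigma(x)$ and $\sigma(y)$.

(b) We use induction on $n$, the case $n=1$ being trivial. Let $A_1,\dots,A_k$ be the leaf sets below the children of the root, and let $M_i$ be a full component of $G[A_i]$. Select one index for each inclusion-maximal set among $\sigma(A_1),\dots,\sigma(A_k)$. For two selected indices $i\neq j$, the color sets are incomparable, so \eqref{eq:rule} provides an edge between $M_i$ and $M_j$. The union of the selected sets $M_i$ is thus connected and contains all colors. The second claim follows by applying the first one to $G_{rs}$.

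(c) Reciprocal best matches within $C$ persist in $T|C$. Let $x,y\in C$ be distinct and non-adjacent. By \eqref{eq:rule} we may assume that $\sigma(y)\in\sigma(L(p_x))$. Since $C$ is connected, it contains an edge $ab$ with $a\in L(p_x)$ and $b\notin L(p_x)$. By \eqref{eq:rule}, all vertices of color $\sigma(a)$ in $L(p_x)$ are adjacent to $b$. Hence $C$ contains a full component of $G[L(p_x)]$, and with it a vertex of color $\sigma(y)$ in $L(p_x)$. Thus $y$ is not a best match of $x$ in $T|C$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $C_1,\dots,C_q$ be the components of $G$, where $C_1$ is full, and let $T_i$ explain $G[C_i]$. Join $T_1$ with $T_2$, the result with $T_3$, and so on. The final tree explains $G$.
\end{lemma}
\begin{proof}
At each new vertex, the first subtree contains all colors. By \eqref{eq:rule}, no edge arises between the two subtrees.
\end{proof}

We now describe, without reference to a tree, how the root of an explaining tree can divide the vertices.

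\begin{definition}
A \emph{root partition} of $G$ is a partition $\PP$ of $L$ into at least two parts such that
\begin{description}
\item[(R1)] for distinct parts $A,A'$ and all $x\in A$ and $y\in A'$, we have $xy\in E$ if and only if $\sigma(y)\notin\sigma(A)$ and $\sigma(x)\notin\sigma(A')$, and
\item[(R2)] for each part $A$, the graph $G[A]$ has a full component.
\end{description}
It is \emph{minimum} if no root partition of $G$ has fewer parts.
\end{definition}

The third item of the following result is what makes backtracking unnecessary: in an RBMG, \emph{every} root partition can be completed to an explaining tree.

\begin{theorem}\label{thm:root}
Let $G$ have at least two vertices.
\begin{enumerate}
\item[(a)] If $T$ explains $G$, then the leaf sets below the children of its root form a root partition.
\item[(b)] If $\PP$ is a root partition and $T_A$ explains $G[A]$ for each $A\in\PP$, then joining the trees $T_A$ yields a tree that explains $G$.
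\item[(c)] If $G$ is explained by a tree with maximum out-degree $d$, then each part of each root partition induces a graph that is explained by a tree with maximum out-degree at most $d$.
\end{enumerate}
\end{theorem}
\begin{proof}
Items (a) and (b) follow from \eqref{eq:rule} and Lemma~\ref{lem:her}(b). For (c), let $A$ be a part. By (R1), no edge of $G_{\sigma(A)}$ leaves $A$. The components of $G[A]$ are therefore components of $G_{\sigma(A)}$. By Lemma~\ref{lem:her}(a,c), they are explained by restrictions of the given tree. By (R2) and Lemma~\ref{lem:comp}, these restrictions can be combined using only new vertices of out-degree $2\le d$.
\end{proof}

As an example, consider a cycle on six vertices with three colors, in which opposite vertices have the same color. Both perfect matchings are root partitions, and the two resulting trees display no common triple. In contrast to the situation in \cite{Geiss:18}, we thus cannot expect to read off triples directly from $G$. Nor is there a local characterization, as the complements of M\"obius ladders show.

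\begin{theorem}\label{thm:nonlocal}
For each $\ell\ge4$ there is a graph $G$ with $\ell$ colors and $2\ell$ vertices that is not an RBMG, although $G_Q$ is an RBMG for every non-empty $Q\subsetneq S$.
\end{theorem}
\begin{proof}
Let $L=\mathbb{Z}_{2\ell}$ and $\sigma(j)=j\bmod\ell$, and let distinct vertices $i,j$ be adjacent unless $i-j\in\{1,-1,\ell\}$.

Assume that $G$ is an RBMG, and take a root partition. By (R1), two vertices of the same color in a part $A$ have the same neighbors outside $A$. The vertices $j+1$ and $j+\ell+1$ are each adjacent to exactly one of $j$ and $j+\ell$. Thus $j,j+\ell\in A$ would imply $j+1,j+\ell+1\in A$ and, by induction, $A=L$. Hence the vertices in a part have distinct colors. By Theorem~\ref{thm:root}(c) and Lemma~\ref{lem:her}(b), each part is then a clique.

Put $e_j=\{j,j+\ell+1\}$. The non-adjacent vertices $j$ and $j+1$ lie in different parts. By (R1), one of these parts contains the color of the other vertex. This means that $e_j$ or $e_{j+\ell}$ lies within a part. On the other hand, $e_j$ and $e_{j+\ell+1}=\{j+\ell+1,j+2\}$ cannot both lie within parts. Otherwise $j$ and $j+2$ would share a part, and the edge between $j+2$ and $j+\ell$, which exists because $\ell\ge4$, would violate (R1). Consequently, if $e_j$ lies within a part, then $e_{j+\ell+1}$ does not, and so $e_{j+1}$ does. By induction all $e_j$ lie within parts, a contradiction.

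By symmetry and Lemma~\ref{lem:her}(a), it remains to explain the graph obtained by deleting color $0$, i.e., the vertices $0$ and $\ell$. Partition the remaining vertices into the cliques $A_i=\{i,\ell+i-1\}\setminus\{\ell\}$ for $1\le i\le\ell$. For $1\le i<\ell$, the color $i$ occurs exactly in $A_i$ and $A_{i+1}$. Condition (R1) therefore demands that the non-neighbors of $i$ are $i-1$, $i+1$ and $\ell+i$, and that those of $\ell+i$ are $\ell+i-1$, $\ell+i+1$ and $i$, as far as these vertices are still present. This agrees with $G$, so Theorem~\ref{thm:root}(b) applies.
\end{proof}

\section{Minimum Root Partitions}

In this section and the next, unless stated otherwise, $G$ is a connected RBMG with at least two vertices and $\PP$ is a root partition of $G$. We show here that a minimum root partition with at least three parts contains a pair of colors from which its reconstruction can be started.

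A part $A$ \emph{has} the color $r$ if $r\in\sigma(A)$, and it \emph{lacks} $r$ otherwise. Let $I(r)\subseteq\PP$ be the set of parts that have $r$. Edges between different parts are \emph{root edges}, and $R$ denotes the set of all root edges.

\begin{definition}
Two colors $r$ and $s$ \emph{cross} if neither of $I(r)$ and $I(s)$ contains the other. In this case, $X_{rs}$ is the set of all vertices of color $r$ whose part lacks $s$. If distinct colors $r$ and $s$ do not cross, we put $X_{rs}=\emptyset$. In both cases, $B_{rs}=B_{sr}=X_{rs}\cup X_{sr}$.
\end{definition}

Note that crossing colors may have disjoint sets $I(r)$ and $I(s)$. The following facts will be used constantly.

\begin{lemma}\label{lem:basic}
Let $r$ and $s$ be distinct colors.
\begin{enumerate}
\item[(a)] Every non-empty union of parts induces an RBMG. A part that has $r$ and $s$ contains an $rs$-edge.
\item[(b)] The root edges with colors $r$ and $s$ are exactly the pairs $xy$ with $x\in X_{rs}$ and $y\in X_{sr}$. If $r$ and $s$ cross, then $B_{rs}$ is an $rs$-block. Every $rs$-block other than $B_{rs}$ lies within a part.
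\item[(c)] If a part has all colors of $Q\subseteq S$, then no edge of $G_Q$ leaves it.
\item[(d)] Some two colors cross.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part induces an RBMG by Theorem~\ref{thm:root}(c). Two or more parts form a root partition of the subgraph induced by their union. Hence (a) follows from Theorem~\ref{thm:root}(b) and Lemma~\ref{lem:her}(b). Item (c) and the first claim of (b) are immediate from (R1). A vertex of $B_{rs}$ lies in a part that lacks $r$ or $s$, so all $rs$-edges incident with it are root edges. This gives the rest of (b). Finally, $R\ne\emptyset$ because $G$ is connected, and (d) follows from (b).
\end{proof}

The \emph{crossing graph} has the colors as vertices and the crossing pairs as edges. A set $\Gamma$ of at least two colors is \emph{linked} if it induces a connected subgraph of the crossing graph. We write $J(\Gamma)$ for the set of parts that have some, but not all, colors of $\Gamma$. The next lemma plays the role that the contraction of unwitnessed edges has in \cite{Geiss:18}. If no color distinguishes the members of $\Gamma$, then the parts in $J(\Gamma)$ can be merged.

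\begin{lemma}\label{lem:merge}
Let $\PP$ be minimum and let $\Gamma$ be linked. Suppose that each color $v\notin\Gamma$ crosses no color of $\Gamma$ or satisfies $I(v)\cap J(\Gamma)=\emptyset$. Then $J(\Gamma)=\PP$, and every color outside $\Gamma$ occurs in all parts.
\end{lemma}
\begin{proof}
Write $J=J(\Gamma)$, and call $v\notin\Gamma$ \emph{dominant} if $I(t)\subseteq I(v)$ for all $t\in\Gamma$. A dominant color occurs in all parts of $J$. We claim that a non-dominant color $v\notin\Gamma$ occurs in no part of $J$. By assumption, we only need to consider the case that $v$ crosses no color of $\Gamma$. If $I(t)\subseteq I(v)$ for some $t\in\Gamma$, and $t'\in\Gamma$ crosses $t$, then $I(v)\not\subseteq I(t')$ and hence $I(t')\subseteq I(v)$. Since $\Gamma$ is linked, $v$ would be dominant. Thus $I(v)\subseteq I(t)$ for all $t\in\Gamma$, which proves the claim.

Two colors of $\Gamma$ cross, so $|J|\ge2$. Assume that $J\ne\PP$, and replace the parts in $J$ by their union $U$. The new partition has at least two parts, and it satisfies (R2) by Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:her}(b). To verify (R1), let $x\in A\in J$ and $y\in C\in\PP\setminus J$. There are two cases.

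\emph{Case 1: $C$ has all colors of $\Gamma$.} Then $C$ also has all dominant colors, so $\sigma(U)\subseteq\sigma(C)$. In particular $\sigma(x)\in\sigma(C)$ and $xy\notin E$, as required.

\emph{Case 2: $C$ has no color of $\Gamma$.} By the claim, $\sigma(y)\in\sigma(U)$ holds if and only if $\sigma(y)$ is dominant, and the same is true of $\sigma(y)\in\sigma(A)$. The requirement on $xy$ is therefore unchanged.

We have obtained a root partition with fewer parts, a contradiction. Hence $J=\PP$. Every color occurs in some part, so the claim shows that all colors outside $\Gamma$ are dominant and thus occur in all parts.
\end{proof}

\begin{definition}
Let $(r,s)$ be an ordered pair of crossing colors, and put $I_0=I(r)\cap I(s)$. A color $t$ is \emph{covering} if $I_0\subseteq I(t)$. The pair $(r,s)$ is a \emph{seed} if
\begin{description}
\item[(S1)] $I(t)\cap I(t')=I_0$ for any two covering colors $t$ and $t'$ that cross, and
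\item[(S2)] some part in $I(r)\setminus I(s)$ has a color that is not covering.
\end{description}
\end{definition}

\begin{lemma}\label{lem:seed}
Every minimum root partition with at least three parts has a seed.
\end{lemma}
\begin{proof}
Choose two crossing colors for which the set $I_0$ of common parts has maximum cardinality, and define covering colors with respect to this set. By maximality, (S1) holds. Let $\Gamma$ be the component that contains the chosen pair in the subgraph of the crossing graph induced by the covering colors. The parts in $I_0$ have all colors of $\Gamma$, so $J(\Gamma)\cap I_0=\emptyset$.

Suppose that a part $A\in J(\Gamma)$ has a color that is not covering. Take $r\in\Gamma\cap\sigma(A)$ and a color $s\in\Gamma$ that crosses $r$. Then $I(r)\cap I(s)=I_0$, and $A\notin I_0$ gives $A\in I(r)\setminus I(s)$. Hence $(r,s)$ is a seed.

Now assume that there is no such part. A covering color outside $\Gamma$ crosses no color of $\Gamma$, and the non-covering colors do not occur in $J(\Gamma)$. By Lemma~\ref{lem:merge}, $J(\Gamma)=\PP$ and all colors outside $\Gamma$ occur in all parts. In particular $I_0=\emptyset$, so any two of the sets $I(t)$ are nested or disjoint. Choose $r\in\Gamma$ such that $I(r)$ is inclusion-maximal among the colors of $\Gamma$, and let $U$ be the union of the parts in $I(r)$. We have $U\ne L$ because $r$ crosses some color. Each color of $\Gamma$ occurs only in $U$ or only in $L\setminus U$, while all other colors occur on both sides. By (R1) for $\PP$, vertices $x\in U$ and $y\notin U$ are adjacent exactly if both of their colors belong to $\Gamma$. Thus $\{U,L\setminus U\}$ satisfies (R1). It satisfies (R2) by Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:her}(b). This contradicts the minimality of $\PP$.
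\end{proof}

\section{Characterization of Reciprocal Best Match Graphs}

We now show that a minimum root partition can be found in a short list of candidates computed from $G$ alone. Starting from the block $B_{rs}$ of a seed, we first determine the sets $B_{rt}$ for all colors $t$, then all root edges, and finally a partition. Root partitions with two parts are treated separately at the end.

Let $(r,s)$ be a seed, and write $X=X_{rs}$ and $Y=X_{sr}$. For $t\notin\{r,s\}$, let $K_t$ be the component of $G_{rst}$ that contains $B_{rs}$, and put
\[
 W_t=(K_t\cap L[r])\setminus X \qquad\text{and}\qquad Z_t=K_t\cap L[t].
\]
We call $t$ \emph{exposed} if $W_t\ne\emptyset$. These notions depend only on $G$, on the pair $(r,s)$ and on the block $B_{rs}$.

\begin{lemma}\label{lem:profile}
Let $(r,s)$ be a seed and let $t\notin\{r,s\}$.
\begin{enumerate}
\item[(a)] The color $t$ is exposed if and only if it is not covering and $I(t)\not\subseteq I_0$.
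\item[(b)] If $t$ is exposed, then $B_{rt}$ is the unique $rt$-block that meets $W_t$, and $B_{rt}=\emptyset$ if there is no such block.
\item[(c)] There is an edge $xz$ such that $x\in X$, the color $u=\sigma(z)$ is exposed, and $z\notin B_{ru}$. Fix any such edge. If $t$ is not exposed, then
\[
 B_{rt}=\begin{cases}
 X\cup Z_t & \text{if $X\cup Z_t$ is an $rt$-block and $N_t(z)\not\subseteq Z_t$,}\\
 \emptyset & \text{otherwise.}
 \end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The component $K_t$ contains $X$, whose vertices lie in parts that lack $s$. By Lemma~\ref{lem:basic}(c), $K_t$ is therefore disjoint from all parts that have the three colors $r$, $s$ and $t$. It follows that each vertex of $W_t$ lies in a part that belongs to $I_0$ and lacks $t$. It also follows that $I(t)\subseteq I_0$ implies $Z_t=\emptyset$, and hence $K_t=B_{rs}$.

(a) These two observations prove the ``only if'' direction. Conversely, let $C\in I_0$ lack $t$, and suppose that $I(t)\not\subseteq I_0$. We first find a vertex $y\in Z_t$ whose part is not in $I_0$. If some part in $I(r)\setminus I(s)$ has $t$, then it contains an $rt$-edge. One end of this edge is in $X$, and we let $y$ be the other end. Otherwise, take any vertex $y$ of color $t$ whose part is not in $I_0$. This part lacks $r$, and the parts that meet $X$ lack $t$, so $y$ is adjacent to all of $X$.

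The part of $y$ lacks $r$ or $s$, and $C$ lacks $t$. Hence $y$ is adjacent to an end of an $rs$-edge in $C$. The end of color $r$ of this edge belongs to $W_t$.

(b) The vertices of $W_t$ lie in parts that lack $t$. If $r$ and $t$ cross, then $W_t\subseteq B_{rt}$. Otherwise there is no root edge with colors $r$ and $t$, and no vertex of $W_t$ has a neighbor of color $t$.

(c) By (S2), some part in $I(r)\setminus I(s)$ has a non-covering color $u$. This color is different from $r$ and $s$, and it is exposed by (a). Any $ru$-edge within that part has the required properties.

Now let $xz$ be any edge as in the statement. Since $z\notin B_{ru}$, it is not a root edge, so $x$ and $z$ lie in the same part $A\in I(r)\setminus I(s)$. By (a), some part $C\in I_0$ lacks $u$. Let $t$ be a color that is not exposed. If $I(t)\subseteq I_0$, then $t$ does not cross $r$ and $Z_t=\emptyset$, so the formula is correct. By (a), we may thus assume that $t$ is covering. In particular, $K_t$ meets no part in $I_0$.

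\emph{Case 1: $t$ crosses $r$.} By (S1), $I(r)\cap I(t)=I_0$. Hence $X_{rt}=X$, and $X_{tr}$ consists of all vertices of color $t$ whose part is not in $I_0$. These vertices are adjacent to $X$, so $Z_t=X_{tr}$, and $X\cup Z_t=B_{rt}$ is an $rt$-block. Moreover, $A$ lacks $t$, whereas $C$ has $t$ and lacks $u$. Thus $z$ is adjacent to the vertices of color $t$ in $C$, and these are not in $Z_t$.

\emph{Case 2: $t$ does not cross $r$.} Suppose that $X\cup Z_t$ is an $rt$-block. We have to show that $N_t(z)\subseteq Z_t$. The block lies within a part and contains $x$. Hence $A$ has $t$ and $Z_t\subseteq A$. Take a part $D\in I(s)\setminus I(r)$, and note that $D\ne A$ and $D\cap L[s]\subseteq Y$. If $D$ had $t$, an $st$-edge in $D$ would yield a vertex of $Z_t$ outside $A$. So $D$ lacks $t$. Since $A$ lacks $s$, all vertices of $A\cap L[t]$ are adjacent to $D\cap L[s]$ and therefore belong to $Z_t$. Finally, $N_t(z)\subseteq A\cap L[t]$ by (R1), because $A$ has $t$.
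\end{proof}

To pass from the color $r$ to all other pairs of colors, we use triples that are informative relative to the blocks found so far.

\begin{definition}
Let $v,t,u$ be distinct colors. A triple $xy|z$ is \emph{informative} for $t$ and $u$ with \emph{pivot} $v$ if $\sigma(x)=v$, $\{\sigma(y),\sigma(z)\}=\{t,u\}$, both $xy$ and $yz$ are edges, and
\[
 x\in B_{v\sigma(z)} \qquad\text{and}\qquad y\notin B_{v\sigma(y)}.
\]
\end{definition}

The informative triples can be read off from $G$ once $B_{vt}$ and $B_{vu}$ are known.

\begin{lemma}\label{lem:triple}
Let $v,t,u$ be distinct colors with $X_{vt}\ne X_{vu}$. If $xy|z$ is informative for $t$ and $u$ with pivot $v$, then $B_{tu}$ is the $tu$-block that contains the edge $yz$. If there is no such triple, then $B_{tu}=\emptyset$.
\end{lemma}
\begin{proof}
Let $xy|z$ be informative. Since $y\notin B_{v\sigma(y)}$, the vertices $x$ and $y$ lie in the same part. Since $x\in B_{v\sigma(z)}$, this part lacks $\sigma(z)$. Thus $yz$ is a root edge, and the first claim follows from Lemma~\ref{lem:basic}(b).

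It remains to find an informative triple when $t$ and $u$ cross. By symmetry, assume that there is a vertex $w\in X_{vt}\setminus X_{vu}$. Then $v$ and $t$ cross. We claim that some part has $v$ and $u$ and lacks $t$. If the part of $w$ has $u$, it will do. Otherwise, $w\notin X_{vu}$ implies that $v$ and $u$ do not cross, and hence that $I(u)\subseteq I(v)$. In this case any part in $I(u)\setminus I(t)$ will do.

In such a part, choose an edge $xy$ with $\sigma(x)=v$ and $\sigma(y)=u$. Then $x\in B_{vt}$ and $y\notin B_{vu}$. Furthermore $y\in B_{tu}$, so $y$ has a neighbor $z$ of color $t$. The triple $xy|z$ is informative.
\end{proof}

The two lemmas are combined in the procedure $\texttt{Propagate}(r,s,B)$, whose input is an ordered pair of distinct colors and an $rs$-block $B$.
\begin{enumerate}
\item Put $B_{rs}=B$, and compute $B_{rt}$ for all other colors $t$ by the rules of Lemma~\ref{lem:profile}(b,c).
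\item Divide the colors into the two \emph{cells} $\{r\}$ and $S\setminus\{r\}$. As long as there are a cell $Q$ and a color $v\notin Q$ such that the sets $X_{vt}$, $t\in Q$, are not all equal, split $Q$ into the maximal subsets on which $X_{vt}$ is constant. For each pair $t,u$ separated by this split, compute $B_{tu}$ by the rule of Lemma~\ref{lem:triple} with pivot $v$.
\item Return the set of all edges of the blocks obtained in Steps 1 and 2.
\end{enumerate}
The procedure can be run on any graph and any block. If a rule offers several choices, an arbitrary one is taken, and if the edge required in Lemma~\ref{lem:profile}(c) does not exist, the run is abandoned.

\begin{lemma}\label{lem:prop}
If $\PP$ is minimum and $(r,s)$ is a seed, then $\texttt{Propagate}(r,s,B_{rs})$ returns $R$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:profile} and~\ref{lem:triple}, at all times in Step 2 the sets $B_{tu}$ have been computed correctly for all $t$ and $u$ in different cells. By Lemma~\ref{lem:basic}(b), it suffices to show that no two colors in the same final cell cross.

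Assume that a final cell $Q$ contains a crossing pair. Let $\Gamma$ be the component of this pair in the subgraph of the crossing graph induced by $Q$. Then $\Gamma$ is linked and $r\notin\Gamma$. A color in $Q\setminus\Gamma$ crosses no color of $\Gamma$. For a color $v\notin Q$, the sets $X_{vt}$ with $t\in\Gamma$ are all equal to one set $X'$. If $X'=\emptyset$, then $v$ crosses no color of $\Gamma$. If $X'\neq\emptyset$, then a part that has $v$ lacks all colors of $\Gamma$ if it meets $X'$, and has all of them otherwise. In this case $I(v)\cap J(\Gamma)=\emptyset$.

Lemma~\ref{lem:merge} now implies that $r$ occurs in all parts. This is impossible because $r$ crosses $s$.
\end{proof}

The parts need not be connected, so some care is needed to turn $R$ into a partition. Write $N_R(x)=\{y\mid xy\in R\}$. A vertex $x'$ is a \emph{copy} of $x$ if $\sigma(x')=\sigma(x)$ and $N_R(x')=N_R(x)$. A vertex set $C$ \emph{fits} a vertex set $M$ if each vertex of $C$ has a copy in $M$. This relation is reflexive and transitive.

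The procedure $\texttt{Assemble}(R)$ processes the components of $(L,E\setminus R)$ in order of non-increasing number of colors. If the current component fits a previously chosen \emph{leader}, it is added to the group of one such leader. Otherwise it becomes the leader of a new group. The output is the partition of $L$ into the groups.

\begin{lemma}\label{lem:assemble}
If $R$ is the set of root edges of $\PP$, then $\texttt{Assemble}(R)$ is a root partition with at most $|\PP|$ parts.
\end{lemma}
\begin{proof}
The components of $(L,E\setminus R)$ are those of the graphs $G[A]$, $A\in\PP$. By (R1), vertices of the same color in the same part are copies of each other. Hence every component of $G[A]$ fits every full component of $G[A]$.

A component $C$ of $G[A]$ that is not full is processed after a full one. The latter fits some leader, possibly itself, and so $C$ fits that leader as well. Every leader is therefore a full component of its part. Two leaders cannot lie in the same part, since the later one would fit the earlier one. Thus there are at most $|\PP|$ groups. Each group has the same colors as its leader, and hence as the part of its leader. This also proves (R2).

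Let $x$ and $y$ be vertices, with copies $x'$ and $y'$ in the leaders of their groups. Then
\[
 xy\in R\iff x'y\in R\iff x'y'\in R.
\]
If $x$ and $y$ are in the same group, then $x'y'\notin R$. Since $R\neq\emptyset$, there are thus at least two groups. If $x$ and $y$ are in different groups, then both pairs $xy$ and $x'y'$ connect different components of $(L,E\setminus R)$. Hence $xy\in E$ if and only if $x'y'\in E$, and (R1) for the groups follows from (R1) for the parts of $x'$ and $y'$.
\end{proof}

Root partitions with two parts are found by a simpler procedure, $\texttt{Bisect}(r,s)$. Let $D$ consist of $r$, $s$, and all colors $t$ such that $L[t]$ is completely adjacent to $L[r]$ or to $L[s]$. Obtain a graph $H$ from $G$ by exchanging edges and non-edges among the vertices with colors in $D$. The set $L[r]$ is a clique of $H$. The procedure returns $\{U,L\setminus U\}$, where $U$ is the component of $H$ that contains $L[r]$. The run is abandoned if $U=L$.

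\begin{lemma}\label{lem:bisect}
If $G$ has a root partition with two parts, then $\texttt{Bisect}(r,s)$ returns a root partition with two parts for some colors $r\neq s$.
\end{lemma}
\begin{proof}
Let $\{A_1,A_2\}$ be a root partition. Since $G$ is connected, there is a root edge. Let $r$ and $s$ be the colors of its ends in $A_1$ and $A_2$, respectively. Then $L[r]\subseteq A_1$ and $L[s]\subseteq A_2$. By (R1), a color that occurs in only one part belongs to $D$. A color that occurs in both parts does not, because its vertices in $A_2$ have no neighbor in $L[r]$ and its vertices in $A_1$ have no neighbor in $L[s]$. Thus $x\in A_1$ and $y\in A_2$ are adjacent in $G$ exactly if both colors are in $D$. It follows that $H$ has no edge between $A_1$ and $A_2$, and so $U\subseteq A_1$.

For $t\in D$, the set $L[t]$ is a clique of $H$ and lies either in $U$ or in $L\setminus U$. A color $t\notin D$ occurs in $A_2\subseteq L\setminus U$. It also occurs in $U$, since $G$ has an $rt$-edge and this is an edge of $H$. No edge of $H$ leaves $U$, so $x\in U$ and $y\notin U$ are adjacent in $G$ exactly if both colors are in $D$. This is (R1) for $\{U,L\setminus U\}$.

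By (R1), $U$ is a union of components of the RBMG $G_{\sigma(U)}$. A full component of this graph meets $L[r]$ and therefore lies in $U$. The same argument applies to $L\setminus U$ and $s$. This proves (R2).
\end{proof}

We can now state the characterization. For an arbitrary connected graph $G$, the \emph{candidates} are the partitions returned by $\texttt{Bisect}(r,s)$ and by $\texttt{Assemble}(\texttt{Propagate}(r,s,B))$, where $(r,s)$ ranges over the ordered pairs of distinct colors and $B$ over the $rs$-blocks. Each vertex lies in at most $\ell-1$ blocks, and each block has at least two vertices. Hence there are at most $\ell(\ell-1)+n(\ell-1)\le 2n\ell$ runs.

\begin{theorem}\label{thm:char}
For a connected graph $G$ with at least two vertices, the following statements are equivalent:
\begin{enumerate}
\item $G$ is an RBMG.
\item Some candidate is a root partition, and in every candidate that is a root partition all parts induce RBMGs.
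\item Some candidate is a root partition whose parts all induce RBMGs.
\end{enumerate}
If they hold, then a minimum root partition of $G$ is among the candidates.
\end{theorem}
\begin{proof}
Let $G$ be an RBMG. By Theorem~\ref{thm:root}(a), it has a minimum root partition $\PP$. If $|\PP|=2$, then Lemma~\ref{lem:bisect} provides a candidate that is a minimum root partition. If $|\PP|\ge3$, then $\PP$ has a seed by Lemma~\ref{lem:seed}, and Lemmas~\ref{lem:prop} and~\ref{lem:assemble} provide such a candidate. Together with Theorem~\ref{thm:root}(c), this proves the last claim and shows that (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:root}(b).
\end{proof}

\section{Algorithmic Considerations}

Theorem~\ref{thm:char} leads to Algorithm~\ref{alg:explain}, which builds the tree from the root downwards, as does the \texttt{BUILD} algorithm for triples \cite{Aho:81}. An input whose coloring is not proper is rejected beforehand, and a rejection in a recursive call rejects the entire input.

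\begin{algorithm}[tbp]
\caption{$\texttt{Explain}(G)$}
\label{alg:explain}
\begin{algorithmic}[1]
\Require A properly colored graph $G$;
\Ensure A tree that explains $G$, or rejection if $G$ is not an RBMG;
\If{$G$ has one vertex} \Return the tree consisting of this leaf;
\EndIf
\If{$G$ is disconnected}
  \If{$G$ has no full component} \textbf{reject};
  \EndIf
  \State \Return the trees $\texttt{Explain}(G[C])$ for all components $C$, combined as in Lemma~\ref{lem:comp};
\EndIf
\State compute all candidates and keep those that are root partitions;\label{line:cand}
\If{no candidate is left} \textbf{reject};
\EndIf
\State let $\PP$ be a remaining candidate with the fewest parts;
\State \Return the tree obtained by joining the trees $\texttt{Explain}(G[A])$, $A\in\PP$;
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
Line~\ref{line:cand} of Algorithm~\ref{alg:explain} can be executed in $\OO(n^3\ell)$ time.
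\end{lemma}
\begin{proof}
We first compute all blocks in $\OO(n^2)$ time. For each vertex $x$ and each color $t\neq\sigma(x)$, we store the $\sigma(x)t$-block of $x$ and one neighbor of color $t$, if they exist. The two color classes of a block are its \emph{sides}. Sorting the characteristic vectors of the at most $n\ell$ sides by radix sort takes $\OO(n^2\ell)$ time and assigns equal numbers exactly to equal sides. In every run of \texttt{Propagate}, each computed set $B_{vt}$ is a block or empty, so the sets $X_{vt}$ can afterwards be compared in constant time. It remains to show that each of the at most $2n\ell$ runs takes $\OO(n^2)$ time. Recall that $\ell\le n$.

\emph{Step 1 of \texttt{Propagate}.} Each component $K_t$ is found in $\OO(n)$ time by a search that scans each $rs$-, $rt$- and $st$-block at most once. The edge $xz$ of Lemma~\ref{lem:profile}(c) is found in $\OO(n^2)$ time, and the remaining tests take $\OO(n)$ time per color.

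\emph{Step 2 of \texttt{Propagate}.} Each cell keeps a list of the colors outside it that have not yet been tested against it. Testing $v$ against $Q$ takes $\OO(|Q|)$ time and removes $v$ from the list. If $Q$ is split, each new cell inherits the rest of the list together with the colors of the other new cells. Thus $v$ is tested at most once against a cell that contains a given color $t$. Fewer than $2\ell$ cells are ever created, so the tests and the maintenance of the lists take $\OO(\ell^2)$ time.

To find an informative triple $xy|z$ for $t$ and $u$, we try each $y\in L[t]\cup L[u]$ with its stored neighbors as $x$ and $z$. In a run to which Lemma~\ref{lem:prop} applies, this loses nothing. Indeed, if $y\notin B_{v\sigma(y)}$, then all neighbors of $y$ of color $v$ lie in the part of $y$, so either all or none of them belong to $B_{v\sigma(z)}$. In the other runs the outcome is irrelevant. Each pair of colors is separated at most once, so these searches take $\OO(n\ell)$ time in total. Step 3 takes $\OO(n^2)$ time.

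\emph{\texttt{Assemble}.} The classes of mutual copies are obtained in $\OO(n^2)$ time by sorting the rows of the adjacency matrix of $R$, together with the colors. For each leader, we keep a table of the classes that it meets. Whether $C$ fits a given leader is then decided in $\OO(|C|)$ time, and all these tests take $\OO(n^2)$ time.

Finally, \texttt{Bisect} and the verification of (R1) and (R2) for a given partition take $\OO(n^2)$ time directly from their definitions.
\end{proof}

\begin{theorem}\label{thm:main}
Given a graph $G$ with $n$ vertices and $\ell$ colors, it can be decided in $\OO(n^3\ell^2)$ time whether $G$ is an RBMG. If it is, then a tree that explains $G$, and has the smallest maximum out-degree among all such trees, can be constructed within the same time.
\end{theorem}
\begin{proof}
Any tree returned by Algorithm~\ref{alg:explain} explains $G$, by induction and by Lemma~\ref{lem:comp} and Theorem~\ref{thm:root}(b).

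Conversely, suppose that $G$ is explained by a tree with maximum out-degree at most $d$. We show by induction on $n$ that the algorithm returns a tree with maximum out-degree at most $d$. This is clear for $n=1$, so let $n\ge2$ and hence $d\ge2$. If $G$ is disconnected, then Lemma~\ref{lem:her}(b,c) shows that it has a full component and that the induction hypothesis applies to all components. The vertices added in Lemma~\ref{lem:comp} have out-degree two. If $G$ is connected, then the algorithm selects a minimum root partition by Theorem~\ref{thm:char}. This partition has at most $d$ parts by Theorem~\ref{thm:root}(a), and the induction hypothesis applies to its parts by Theorem~\ref{thm:root}(c).

For the running time, note that in a root partition of a connected graph every part lacks some color, since by (R1) no edge could leave it otherwise. A call on a disconnected graph leads only to calls on connected graphs. The recursion therefore has depth $\OO(\ell)$. The calls at any one depth concern disjoint vertex sets, so by Lemma~\ref{lem:time} they take $\OO(n^3\ell)$ time in total.
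\end{proof}

Gene trees are often assumed to be fully resolved. Theorem~\ref{thm:main} covers this setting as well.

\begin{corollary}
It can be decided in $\OO(n^3\ell^2)$ time whether a colored graph is explained by a binary tree, and such a tree can be constructed within the same time if it exists.
\end{corollary}

\section{Concluding Remarks}

Discarding the one-directional best matches destroys both the uniqueness of the least-resolved tree and the possibility of reading off its triples directly. We have shown that it does not make the reconstruction of an explaining tree intractable. At each vertex of the tree, one guess from a list of length $\OO(n\ell)$ is enough, and any guess that leads to a root partition is safe. For a fixed number of species, the resulting algorithm runs in cubic time. We do not know whether the running time is optimal. A direct way to identify the block of a seed would remove the need to try all blocks.

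The algorithm returns one of possibly many explanations. For applications it would be useful to determine which triples, and which one-directional best matches, are common to all of them. Theorem~\ref{thm:root} describes all explaining trees recursively, but our procedures are only designed to find root partitions with the fewest parts.

Empirical estimates of reciprocal best matches contain errors, and correcting them optimally is NP-hard \cite{Hellmuth:20}. By Theorem~\ref{thm:main} and exhaustive search, it can be decided in polynomial time for every fixed $k$ whether $k$ edge modifications suffice. For xenology relations, fixed-parameter tractability in $k$ follows from the small forbidden subgraphs \cite{Geiss:18}. Theorem~\ref{thm:nonlocal} rules out this direct route for RBMGs, and we leave open whether RBMG editing is fixed-parameter tractable for an arbitrary number of species.

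\end{document}
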